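# Signal detection via Phi-divergences under high-dimensional nuisance parameters

Claude

*Autonomous unpublished manuscript*

**Summary.** We study the detection of rare and weak signals hidden in the errors of a linear regression with Gaussian design. The coefficient vector is unknown, lies in an arbitrary set and need not be consistently estimable. For general noise and signal distributions we determine the sharp detection boundary. It is the classical boundary for the noise and the signal after both have been convolved with $N(0,\tau^2)$, where $\tau$ is the minimax error for estimating the coefficients. For log-concave noise, every $\Phi$-divergence test applied to held-out residuals attains this boundary, whatever the shape of the signal distribution. For unrestricted coefficients $\tau$ solves a scalar variational problem, which yields explicit boundaries. The lower bound rests on an inequality between the Fisher information of an exchangeable sample and that of one further observation.

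## 1. Introduction

Tests for rare and weak signals are used in genomics, disease surveillance and astronomy. In such data the noise is seldom observed directly. Covariates are regressed out first, and the test is applied to what remains. If there are about as many coefficients as observations, or more, the error of this first step does not vanish and the null distribution is no longer known. In this paper we determine which signals can still be detected.

Let $P_0$ be a known noise distribution and $\mu_n$ an unknown signal distribution on $\mathbb R$. We observe $O_i=(x_i,Y_i)$, $1\le i\le n$, where
$$Y_i=\langle x_i,b\rangle+Z_i,\qquad x_i\sim N(0,I_d),\qquad Z_i\sim Q_n=(1-\varepsilon_n)P_0+\varepsilon_n\mu_n,$$
and all $x_i$ and $Z_i$ are independent. The nuisance parameter $b$ belongs to a known nonempty set $B_n\subset\mathbb R^d$. Both $d=d_n$ and $B_n$ are arbitrary, and a known design covariance can be absorbed into $B_n$. We test
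$$\mathcal H_{0,n}:\ \varepsilon_n=0\qquad\text{versus}\qquad \mathcal H_{1,n}:\ \varepsilon_n=n^{-\beta},$$
mainly in the sparse case $\beta\in(1/2,1)$. The risk of a test is the sum of its two error probabilities, each maximized over $b\in B_n$. The problem is *completely detectable* if the minimal risk tends to $0$, and *undetectable* if it tends to $1$.

For known $b$ the theory is well developed. If $P_0=N(0,1)$ and $\mu_n=N(\sqrt{2r\log n},1)$, Ingster [16] found the boundary $r=\rho(\beta)$, where
$$\rho(\beta)=\begin{cases}\beta-\frac12,&\beta\in(\frac12,\frac34],\\ (1-\sqrt{1-\beta})^2,&\beta\in(\frac34,1).\end{cases}$$
Donoho and Jin [12] proved that higher criticism attains it. Jager and Wellner [18] extended this to a family of $\Phi$-divergence tests, which also contains the Berk–Jones test. Cai and Wu [9] computed boundaries for general mixtures from the Hellinger distance. Ditzhaus [11] showed that the whole family is optimal for large classes of such mixtures; see also [4, 19].

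Less is known when the null distribution is unknown. Symmetric noise is treated in [3]. The papers [2, 17] concern signals in the regression coefficients. For Gaussian noise and $B_n=\mathbb R^d$, projecting out the covariates turns our problem into one of the type studied in [2]. That reduction is tied to Gaussian noise and to a linear nuisance set. Estimation of $b$ from contaminated responses is studied in [10].

It is well known that an out-of-sample residual is distributed as the error plus an independent normal variable; see, e.g., [14]. This suggests a test. However, it does not show that the test is optimal, since a procedure using all the data jointly might recover fine features of the errors which the residuals lose. We prove that this cannot happen. Our contributions are as follows.

1. For general $P_0$, $\mu_n$ and $B_n$, the detection boundary is that of the pair $P_0*N(0,\tau^2)$, $\mu_n*N(0,\tau^2)$. The set $B_n$ enters only through its minimax estimation error $\tau$.
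2. For log-concave noise all $\Phi$-divergence tests attain the boundary. No monotonicity or limit assumption on the likelihood ratio is needed.
3. For $B_n=\mathbb R^d$ and $d/n\to\gamma\in(0,1)$ we identify $\tau$. The price of the nuisance parameter ranges from nothing to a change of rate. With uniform noise, shifts of order slightly above $n^{\beta-1}$ are detectable if $b$ is known. For every $\gamma>0$, shifts of size $\tau\sqrt{2\rho(\beta)\log n}$ are needed.

Section 2 introduces the tests and Section 3 contains the main results. These are applied in Section 4 and discussed in Section 5. All proofs are given in Section 6.

**Notation.** We write $P^{[v]}=P*N(0,v^2)$, and use the same superscript for densities. The density of $N(0,v^2)$ is $g_v$. The Hellinger distance is given by $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The total variation of a function $f$ on $\mathbb R$ is $V(f)$. Throughout, $P_0$ has a density $p_0$ with $V(p_0)<\infty$. Sample sizes are rounded down.

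## 2. The test family and its behavior under the null

### 2.1. The test statistics

For $s\in\mathbb R$ let $\phi_s$ be the convex function on $(0,\infty)$ with $\phi_s(1)=\phi_s'(1)=0$ and $\phi_s''(x)=x^{s-2}$. Put
$$K_s(y,z)=z\,\phi_s\Big(\frac yz\Big)+(1-z)\,\phi_s\Big(\frac{1-y}{1-z}\Big).$$
For a sample $W_1,\dots,W_k$ with empirical distribution function $\mathbb F_k$, and a continuous distribution function $F$, let
$$S_k(s;F)=\sup_{W_{1:k}\le y<W_{k:k}}K_s(\mathbb F_k(y),F(y)).$$
The choices $s=2$ and $s=1$ give higher criticism and the Berk–Jones statistic.

Hold out $k\ge n/\log n$ observations and compute an estimator $\hat b$ from the others. Let $\sigma\in(0,\infty)$ be such that
$$\|\hat b-b\|\le\sigma+o_P(1)\quad\text{uniformly in } b\in B_n,\text{ under both hypotheses.}\tag{2.1}$$
On the held-out observations form the residuals
$$W_i=Y_i-\langle x_i,\hat b\rangle+\xi_i/\log n,$$
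with independent standard normal $\xi_i$. Let $F_v$ be the distribution function of $P_0^{[v]}$ and let $\Sigma_n=[1/\log n,\sigma+1]$. Our tests are
$$\varphi_n(s)=\mathbf 1\Big\{\inf_{v\in\Sigma_n}kS_k(s;F_v)>\log n\Big\}.$$
They do not use $\varepsilon_n$ or $\mu_n$.

### 2.2. Behavior under the null

Ditzhaus [11, Theorem 2.1] proved a Gumbel limit theorem for these statistics, extending [18] to all $s\in\mathbb R$. We only need the following consequence. If the sample is i.i.d. from the continuous distribution $F$, then the law of $S_k(s;F)$ does not depend on $F$ and
$$kS_k(s;F)=O_P(\log\log k).\tag{2.2}$$
Given $\hat b$, the residuals are i.i.d. with law $P_0^{[v]}$ under $\mathcal H_{0,n}$ and $Q_n^{[v]}$ under $\mathcal H_{1,n}$, where
$$v^2=\|\hat b-b\|^2+(\log n)^{-2}.$$
By (2.1) and (2.2), the type 1 error probability of $\varphi_n(s)$ tends to $0$ uniformly in $b$.

## 3. Asymptotic power under the alternative

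Two quantities determine the boundary. The first measures the signal after Gaussian smoothing:
$$\Delta_n(\sigma)=nH^2\big(P_0^{[\sigma]},Q_n^{[\sigma]}\big).$$
The second measures how well $b$ can be estimated when there are no signals. Let
$$w(N,t,B)=\sup_{\hat b}\,\inf_{b\in B}\mathbb P_b(\|\hat b-b\|\le t),$$
where $\hat b$ ranges over randomized estimators based on $N$ observations with errors from $P_0$. We set $w=1$ if $B$ is empty. With $B_n^R=\{b\in B_n:\|b\|\le R\}$, define
$$\begin{aligned}\tau^+&=\inf\{t>0:\ w((1-\delta)n,t,B_n)\to1\text{ for some }\delta>0\},\\ \tau^-&=\sup\{t>0:\ \limsup\nolimits_n w((1+\delta)n,t,B_n^R)<1\text{ for some }\delta>0,\ R<\infty\},\end{aligned}$$
where $\sup\emptyset=0$. Clearly $\tau^-\le\tau^+$. If they agree, we call their common value $\tau$ the *estimation radius*. For uniformly bounded $B_n$ this holds as soon as the minimax error from $cn$ observations has a limit which is continuous at $c=1$. Unrestricted coefficients are treated in Section 4.

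**Theorem 3.1 (Complete detection).** *Let $\beta\in(1/2,1)$ and $\sigma\in(0,\infty)$, and let the $\mu_n$ be arbitrary.*

*(a) If $\tau^+\le\sigma$, there is an estimator satisfying (2.1) which does not depend on $\beta$ or $\mu_n$.*

*(b) Suppose that (2.1) holds and that $\Delta_n(\sigma)\ge n^\kappa$ for some $\kappa>0$ and all large $n$. Then the problem is completely detectable. If $P_0$ is log-concave, the risk of $\varphi_n(s)$ tends to $0$ for every $s\in\mathbb R$.*

For the converse we assume that $\mu_n$ has a density $m_n$ with
$$\log(1+V(m_n))=o(n^\beta).\tag{3.1}$$
This covers every location mixture of $P_0$, and every unimodal density bounded by a power of $n$. Some such condition is needed: if $B_n$ is finite, a single noiseless observation identifies $b$.

**Theorem 3.2 (No power).** *Let $\beta\in(0,1)$ and assume (3.1). If $\Delta_n(\sigma)\to0$ for some $\sigma\in(0,\tau^-)$, then the problem is undetectable.*

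Together these give our main result.

**Theorem 3.3 (Detection boundary).** *Let $\beta\in(1/2,1)$, assume (3.1), and let the estimation radius be $\tau\in(0,\infty)$. Let $\kappa>0$.*

*(a) If $\Delta_n(\tau)\le n^{-\kappa}$ for all large $n$, the problem is undetectable.*

*(b) If $\Delta_n(\tau)\ge n^{\kappa}$ for all large $n$, the problem is completely detectable. For log-concave $P_0$ this is achieved by every $\varphi_n(s)$, with the estimator from Theorem 3.1(a).*

The two cases leave no gap in $\beta$. By convexity, the squared Hellinger distance divided by $\varepsilon_n$ is nondecreasing in $\varepsilon_n$. Hence, if the solution $\beta_n$ of $\Delta_n(\tau)=1$ converges to $\beta^\#$, then (a) applies for $\beta>\beta^\#$ and (b) for $\beta<\beta^\#$. This is the threshold that Cai and Wu [9] compute, now for the smoothed pair.

For known $b$ the $\Phi$-divergence tests miss some detectable signals, for example narrow spikes in the bulk of the noise distribution. Theorem 3.3 shows that for log-concave noise and $\tau>0$ they miss nothing.

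The main tool for Theorem 3.2 is the following inequality, which is not specific to regression.

**Proposition 3.4.** *Let the pairs $(O_i,\zeta_i)$, $1\le i\le N$, be exchangeable. Suppose that the $\zeta_i$ are real and square integrable, with $\mathbb E[\zeta_j\mid O_1,\dots,O_{j-1}]=0$ for all $j$. Then, for $n<N$,*
$$\mathbb E\Big(\mathbb E\Big[\sum_{i\le n}\zeta_i\,\Big|\,O_1,\dots,O_n\Big]\Big)^2\le\frac{N^2}{N-n}\,\mathbb E\big(\mathbb E[\zeta_N\mid O_1,\dots,O_N]\big)^2 .$$

Suppose the nuisance parameter is drawn from a prior and the $\zeta_i$ are the scores one would use if it were known. Then the left side is the Fisher information of the whole sample. The expectation on the right is the information in one observation when all the others serve only to learn the nuisance parameter. So sample splitting loses at most a constant factor, provided slightly more data are allowed for training.

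## 4. Application

### 4.1. Unrestricted coefficients

Let $\operatorname{Ent}$ denote differential entropy and $I$ the Fisher information for location.

**Theorem 4.1.** *Let $B_n=\mathbb R^d$ and $d/n\to\gamma\in(0,1)$, and let $P_0$ have a finite third moment. Let $\tau_1\le\tau_2$ be the smallest and the largest minimizer on $(0,\infty)$ of*
$$\Psi_\gamma(v)=\operatorname{Ent}(P_0^{[v]})-\gamma\log v .$$
*Then $\tau_1\le\tau^-\le\tau^+\le\tau_2$. The minimizer is unique for all but countably many $\gamma$. If $P_0$ is log-concave, it is unique for every $\gamma$ and is the solution of*
$$\tau^2I(P_0^{[\tau]})=\gamma.\tag{4.1}$$

Equation (4.1) is known from the theory of optimal M-estimation [1, 6]. We derive Theorem 4.1 from the mutual information formula of Barbier et al. [5].

### 4.2. Shifts and spikes

**Corollary 4.2.** *Let $\beta\in(1/2,1)$ and let the estimation radius be $\tau\in(0,\infty)$.*

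*(a) Suppose that $-x^{-2}\log p_0(x)\to1/(2\sigma_0^2)$ as $|x|\to\infty$, where $\sigma_0\in[0,\infty)$. Let $\mu_n$ be $P_0$ shifted by $\sqrt{2r\log n}$. Then the problem is completely detectable above, and undetectable below, the boundary*
$$r=(\sigma_0^2+\tau^2)\,\rho(\beta).$$

*(b) Let $p_0(x)\propto\exp(-|x|^a/a)$ with $a\in(1,2)$, and let $\mu_n$ be $P_0$ shifted by $(ar\log n)^{1/a}$. Then the boundary is the same as for known $b$.*

*(c) If $P_0$ and all $\mu_n$ are supported by a fixed compact interval and (3.1) holds, the problem is undetectable.*

For standard normal noise, (4.1) gives $\tau^2=\gamma/(1-\gamma)$, so the boundary is $\rho(\beta)/(1-\gamma)$. The case $\sigma_0=0$ covers bounded noise and the densities proportional to $\exp(-|x|^a/a)$ with $a>2$. For such noise the shifts needed for known $b$ are $o(\sqrt{\log n})$. Nevertheless, the curve $\rho$ of the normal model reappears as soon as $\tau>0$.

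## 5. Discussion

In the sparse case, detection with a nuisance parameter separates into two problems. One estimates $b$ as accurately as possible and then tests the held-out residuals. A better estimator can move the boundary, whereas for log-concave noise the choice of $s$ cannot.

The estimator in Theorem 3.1(a) is not computationally efficient. Part (b) applies to any estimator, with its own error $\sigma$ in place of $\tau$. We do not know for which $P_0$ and $B_n$ the optimal boundary can be reached in polynomial time.

We have assumed a known noise distribution and a Gaussian design with known covariance. We do not treat the behavior on the boundary, and for dense signals we only prove the lower bound. Proposition 3.4 holds without any of these restrictions and may help to remove them.

## 6. Proofs

Constants $c,C>0$ do not depend on $n$ or $b$, and may change between displays unless they have been fixed. Inequalities are meant for large $n$. For a probability density $f$ we use the elementary bounds
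$$\|f(\cdot-u)-f\|_1\le|u|V(f),\qquad \int\sup_{|u|\le\ell}f(y-u)\,dy\le1+2\ell V(f),\qquad\sum_I\ell\sup_If\le1+\ell V(f).\tag{6.1}$$
The sum runs over a partition of $\mathbb R$ into intervals of length $\ell$. Convolution with a probability measure does not increase $V$.

Put $j(y,z)=z^2/(y+z)$ for $y,z\ge0$, with $j(0,0)=0$. This function is convex and positively homogeneous. It is decreasing in $y$, increasing in $z$ and 1-Lipschitz in each argument. Moreover,
$$z-y\le j(y,z)\le z,\qquad j(y/\Lambda,\Lambda'z)\le\Lambda\Lambda'^2j(y,z)\quad(\Lambda,\Lambda'\ge1).$$
Let $J_n(v)=\int j(p_0^{[v]},\varepsilon_nm_n^{[v]})$, where $m_n^{[v]}$ is the density of $\mu_n^{[v]}$.

**Lemma 6.1.** *(a) Let $p,m$ be probability densities on any measure space and let $J=\int j(p,\varepsilon m)$. Then*
$$\tfrac12\sqrt J-\varepsilon\le H(p,(1-\varepsilon)p+\varepsilon m)\le\sqrt J+\varepsilon .$$
*(b) $J_n$ is nonincreasing, and $J_n(\sigma)\le4n^{2(v^2/\sigma^2-1)}J_n(v)+2n^{-2}$ for $\sigma\le v\le2\sigma$.*

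*Proof.* (a) The function $(\sqrt{p+\varepsilon m}-\sqrt p)^2$ lies between $j(p,\varepsilon m)/4$ and $j(p,\varepsilon m)$. Also $(\sqrt{p+\varepsilon m}-\sqrt{(1-\varepsilon)p+\varepsilon m})^2\le\varepsilon^2p$. Apply the triangle inequality in $L^2$.

(b) Monotonicity follows from Jensen's inequality. Let $\Lambda=n^{2(v^2/\sigma^2-1)}$, and let $e$ be the restriction of $g_v$ to $\{|y|>2v\sqrt{\log n}\}$. Then $g_\sigma\le2g_v$, $g_v\le\Lambda g_\sigma+e$ and $\int e\le2n^{-2}$. The properties of $j$ give
$$j(p_0^{[\sigma]},\varepsilon_nm_n^{[\sigma]})\le4\Lambda\, j(p_0^{[v]},\varepsilon_nm_n^{[v]})+e*p_0 .$$
Integrate this bound. ∎

**Lemma 6.2 (Selection).** *Fix $t,\eta>0$. Let the errors have law $P_0^{[h]}$ with $h\in[0,1]$, or law $Q_n$ with $n$ large. There is $c_0=c_0(P_0,t,\eta)>0$ with the following property. Suppose that a list of at most $e^{c_0M}$ vectors contains one within $t$ of $b$. Then $M$ fresh observations select a vector within $t+\eta$ of $b$ with probability at least $1-2e^{-c_0M}$. The selection rule depends only on $P_0$.*

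*Proof.* Choose $\omega\in(0,1/2]$ with $\int\cos(\omega z)\,dP_0\ge3/4$. For each of the error laws considered, $\mathbb E\cos(\omega Z)\ge1/2$ and
$$\mathbb E\cos\big(\omega(Y-\langle x,u\rangle)\big)=\mathbb E\cos(\omega Z)\,e^{-\omega^2\|u-b\|^2/2}.$$
Select the vector $u$ maximizing the empirical version of the left side. Hoeffding's inequality and a union bound prove the claim. ∎

### Proof of Theorem 3.1

(a) By a diagonal argument there are $t_n\to\tau^+$ and integers $k=o(n)$, $k\ge n/\log n$, such that $w(n-3k,t_n,B_n)\to1$. Choose estimators whose success probabilities tend to $1$ accordingly.

Delete at most $\sqrt n$ of the first $n-2k$ observations in all possible ways. Each time, apply the estimator to the first $n-3k$ remaining observations. This gives a list of size $e^{o(k)}$.

Since $n\varepsilon_n=o(\sqrt n)$, with probability tending to $1$ one of these deletions removes exactly the signals. Given the positions of the signals, the remaining observations form a sample with errors from $P_0$. So the list contains a vector within $t_n$ of $b$ with probability tending to $1$. Apply Lemma 6.2 to the next $k$ observations, for every $\eta>0$. This proves (2.1) and leaves $k$ observations for testing.

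(b) Let $G_v$ be the distribution function of $Q_n^{[v]}$. By (2.1) there are $\eta_n\to0$ such that the actual value of $v$ lies in $\Sigma_n'=[1/\log n,\sigma+\eta_n]$ with probability tending to $1$. By Lemma 6.1,
$$\min\{J_n(v),H^2(G_v,F_v)\}\ge n^{\kappa-1-o(1)}\quad\text{uniformly in }v\in\Sigma_n'.\tag{6.2}$$
Let $H_\infty(F,G)$ be the supremum over $y$ of the Hellinger distance between the Bernoulli laws with parameters $F(y)$ and $G(y)$. It is a metric, and $\|F-G\|_\infty\le H_\infty(F,G)\le H(F,G)$.

*Step 1: tails suffice for log-concave noise.* Suppose that $P_0$ is log-concave. Fix $v\in\Sigma_n'$. Write $\bar F=1-F_v$, $A(y)=\mu_n^{[v]}((y,\infty))$ and $D=H_\infty(G_v,F_v)$. Lemma 6.1(a) on a two-point space gives $j(\bar F,\varepsilon_nA)\le4(D+\varepsilon_n)^2$.

The density $p_0^{[v]}$ is log-concave with bounded variance. Its hazard rate is nondecreasing, and is at least $c$ at the median $y_0$ by [7, Proposition 4.1]. Thus $p_0^{[v]}\ge c\bar F$ on $[y_0,\infty)$, and $\bar F(y_1)\le n^{-2}$ for $y_1=y_0+C\log n$.

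Next use $g_1(z)\le(1+|z|)\int_z^\infty g_1$ for $|z|\le3\sqrt{\log n}$, and $g_1(z)\le n^{-4}$ otherwise. This yields $m_n^{[v]}\le(\log n)^2A+n^{-3}$. Hence, on $[y_0,y_1]$,
$$j(p_0^{[v]},\varepsilon_nm_n^{[v]})\le C(\log n)^4(D+\varepsilon_n)^2+n^{-3}.$$
The integral of the left side over $(y_1,\infty)$ is at most $\varepsilon_nA(y_1)\le4(D+\varepsilon_n)^2+n^{-2}$. Treating the lower tail in the same way, we obtain
$$J_n(v)\le C(\log n)^5(D+\varepsilon_n)^2+Cn^{-2}.$$
Since $\varepsilon_n^2=o(1/n)$, the bound (6.2) also holds for $H_\infty^2(G_v,F_v)$.

*Step 2: a wrong value of $v$ cannot hide the signal.* Let $\chi_0$ be the characteristic function of $P_0$. Then
$$\int p_0^{[1]}\,dF_v=\frac1{2\pi}\int|\chi_0(\omega)|^2e^{-(1+v^2)\omega^2/2}\,d\omega .$$
The derivative with respect to $v^2$ is negative and bounded away from $0$ on $\Sigma_n$. Integration by parts therefore gives $|v^2-v'^2|\le C\|F_v-F_{v'}\|_\infty$ for $v,v'\in\Sigma_n$. Comparing the two normal laws, we get
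$$H(F_v,F_{v'})\le\frac{|v-v'|}{\min(v,v')}\le C(\log n)^2\|F_v-F_{v'}\|_\infty\le C(\log n)^2\big(\varepsilon_n+H_\infty(G_v,F_{v'})\big).\tag{6.3}$$
Combine this with the triangle inequality and (6.2). For $v\in\Sigma_n'$ and $v'\in\Sigma_n$ we obtain
$$H^2(G_v,F_{v'})\ge n^{\kappa/2-1}.\tag{6.4}$$
For log-concave $P_0$ the same bound holds for $H_\infty^2$.

*Step 3: general noise.* Take a grid of mesh $n^{-3}$ in $\Sigma_n'$. Reject if, for some grid point $v$, the likelihood of the residuals under $G_v$ exceeds their likelihood under $F_{v'}$ for all grid points $v'$. By (6.4), each single comparison errs with probability at most $\exp(-kn^{\kappa/2-1}/2)$, and there are polynomially many comparisons. Rounding the actual $v$ to the grid changes the law of the residuals by $o(1)$ in total variation, as in the first inequality of (6.3). So the risk tends to $0$.

*Step 4: the tests $\varphi_n(s)$.* Considering $x\to0$, $x\to1$ and $x\to\infty$ shows that $\phi_s(x)\ge c_s(\sqrt x-1)^2$ for some $c_s>0$. Hence, for every continuous $F$,
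$$H_\infty(\mathbb F_k,F)\le C\sqrt{S_k(s;F)}+\sqrt{2/k}.$$
The last term accounts for arguments outside $[W_{1:k},W_{k:k})$, by monotonicity of $F$.

Under $\mathcal H_{1,n}$, (2.2) gives $H_\infty^2(\mathbb F_k,G_v)\le(\log n)/k$ with probability tending to $1$. If $\varphi_n(s)$ accepts, then $H_\infty^2(\mathbb F_k,F_{v'})\le C(\log n)/k$ for some $v'\in\Sigma_n$. Together these contradict (6.4) for $H_\infty$. The type 1 error was treated in Section 2.2. ∎

### Proof of Proposition 3.4

Let $\mathcal G_j=\sigma(O_1,\dots,O_j)$ and put
$$M_j=\mathbb E\Big[\sum_{i\le j}\zeta_i\,\Big|\,\mathcal G_j\Big],\qquad \mathcal I_j=\mathbb EM_j^2,\qquad e_j=\mathbb E[\zeta_j\mid\mathcal G_j],\qquad D_j=\mathbb Ee_j^2 .$$
Then $(M_j)$ is a martingale and $\mathbb E[e_j\mid\mathcal G_{j-1}]=0$. By exchangeability, $M_j$ is a symmetric function of $O_1,\dots,O_j$. Also $D_j=\mathbb E(\mathbb E[\zeta_1\mid\mathcal G_j])^2\le D_N$. Therefore
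$$\mathcal I_j=j\,\mathbb E[\zeta_jM_j]=j\,\mathbb E[e_j(M_j-M_{j-1})]\le N\sqrt{D_N(\mathcal I_j-\mathcal I_{j-1})}.$$
We may assume $\mathcal I_n>0$. For $n<j\le N$ it follows that
$$\frac1{\mathcal I_{j-1}}-\frac1{\mathcal I_j}\ge\frac{\mathcal I_j-\mathcal I_{j-1}}{\mathcal I_j^2}\ge\frac1{N^2D_N}.$$
Summing over $j$ gives $1/\mathcal I_n\ge(N-n)/(N^2D_N)$. ∎

### Three lemmas for the lower bound

The first lemma turns an exponentially small chance of estimating $b$ into a chance close to $1$. The idea of using reverse hypercontractivity for strong converses is taken from Liu, van Handel and Verdú [20].

We need the following result of Mossel, Oleszkiewicz and Sen [21]. On a product probability space, let $T_\theta$ be the operator which resamples each coordinate independently with probability $\theta$. If $a'<a<1$ and $1-\theta\le(1-a)/(1-a')$, then $\|T_\theta f\|_{a'}\ge\|f\|_a$ for positive $f$. They state this for finite spaces. It extends to measurable $0\le f\le1$ by adding a small constant and conditioning on finite product partitions.

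**Lemma 6.3 (Amplification).** *Fix $t,\eta,\delta,R>0$. There is $c=c(P_0,t,\eta,\delta,R)>0$ such that the following holds for errors from $P_0^{[h]}$, for every $h\in[0,1]$ and along any subsequence. Suppose that two estimators based on $N\le2n$ observations satisfy, uniformly in $b\in B_n$,*
$$\mathbb P_b(\|\tilde b-b\|\le R)\to1,\qquad\mathbb P_b(\|\hat b-b\|\le t)\ge e^{-cn}.$$
*Then some estimator based on $N+\delta n$ observations is within $t+\eta$ of $b$ with probability tending to $1$, uniformly in $b\in B_n$.*

*Proof.* Fix $b$. Let $f(U)$ be the conditional probability that $\|\hat b-b\|\le t$, given the sample $U$. Put $a=\sqrt c<1/2$ and $\theta=2a$. The cited inequality with $a'=-a$ gives
$$\mathbb E(T_\theta f)^{-a}\le(\mathbb Ef^a)^{-1}\le(\mathbb Ef)^{-1}\le e^{cn}.$$
By Markov's inequality, $T_\theta f(U)\ge e^{-2an}$ with probability at least $1-e^{-cn}$.

We cannot resample without knowing $b$, so we guess the new responses. Let $p$ be the error density and let $I_l=[l,l+1)$. Define the probability density
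$$\psi(z)=\sum_{l\in\mathbb Z}\frac{P_0^{[h]}(I_l)}{\pi(1+(z-l)^2)} .$$
By (6.1),
$$\int\frac{p(z)^2}{\psi(z+u)}\,dz\le\pi\big(1+(1+|u|)^2\big)\sum_l\sup_{I_l}p\le C(1+u^2).$$
Replace each observation in $U$, independently with probability $\theta$, by $(x,\langle x,\tilde b\rangle+\xi)$, where $x\sim N(0,I_d)$ and $\xi\sim\psi$. If $\|\tilde b-b\|\le R$, the likelihood ratio of a true new observation to a guessed one has second moment at most $C$.

Let $\tilde f$ be the conditional probability, given $U$ and $\tilde b$, that $\hat b$ applied to the modified sample is within $t$ of $b$. By the Cauchy–Schwarz inequality,
$$(T_\theta f(U))^2\le\tilde f\cdot(1+C\theta)^N.$$
Hence $\tilde f\ge e^{-C'\sqrt c\,n}$ with probability tending to $1$, where $C'$ depends only on $P_0$ and $R$. Repeat the modification independently $ne^{C'\sqrt c\,n}$ times. With probability tending to $1$, the resulting list contains a vector within $t$ of $b$. For small $c$, Lemma 6.2 applies with $M=\delta n$. ∎

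The second lemma splits an arbitrary measure into pieces whose random projections are nearly normal. Related decompositions appear in Eldan [13]. The normality of typical projections goes back to Sudakov [23], and the second moment computation below follows Reeves [22].

**Lemma 6.4 (Decomposition).** *Fix $\sigma,R>0$ and let $T\ge1$. Let $\nu$ be a finitely supported probability measure on $\{u\in\mathbb R^d:\|u\|\le R\}$. Its support has a partition $A_0,\dots,A_L$ with $\nu(A_0)\le n^{-3}$, $L\le n^3e^{TR^2}$, and the following property.*

*For $l\ge1$ let $z_l$ and $r_l$ be the center and the radius of the smallest ball containing $A_l$. Suppose that $r_l\ge\sigma$, and let $h\in(0,1]$. For fixed $x$, let $g^x$ be the density of $\langle x,u-z_l\rangle+h\xi$, where $u\sim\nu(\cdot\mid A_l)$ and $\xi\sim N(0,1)$ are independent. Let $\bar g$ be the density of $N(0,r_l^2+h^2)$. Then, for $x\sim N(0,I_d)$,*
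$$\mathbb E\int\frac{(g^x-\bar g)^2}{\bar g}\le C\big(T^{-1}+h^{-2}e^{-T/C}\big),\qquad C=C(\sigma,R).$$

*Proof.* Write $\operatorname{rad}(A)$ for the radius of the smallest ball containing $A$. As long as the remaining set $S$ has mass above $n^{-3}$, remove a subset $A\subset S$ maximizing $\nu(A)e^{-T\operatorname{rad}(A)^2}$. Let $A_0$ be what is left at the end. Comparison with $S$ gives $\nu(A)\ge n^{-3}e^{-TR^2}$, which bounds $L$.

Fix a piece, translate its center to $0$, and write $r=r_l$. Comparison with its subsets shows that a ball of radius $r'$ has conditional mass at most $e^{-T(r^2-r'^2)}$. For a unit vector $e$ and $0\le y\le r$, the cap $\{\|u\|\le r,\ \langle e,u\rangle\ge y\}$ lies in the ball with center $ye$ and radius $\sqrt{r^2-y^2}$. Therefore
$$\mathbb P(\langle e,u\rangle\ge y)\le e^{-Ty^2},\qquad\mathbb P(r^2-\|u\|^2\ge y)\le e^{-Ty}.$$
Let $u'$ be an independent copy of $u$. Put
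$$\varrho=\frac{\langle u,u'\rangle}{r^2+h^2},\qquad\alpha=\frac{r^2-\|u\|^2}{r^2+h^2},\qquad\alpha'=\frac{r^2-\|u'\|^2}{r^2+h^2}.$$
The tail bounds show that $\mathbb E\varrho=\|\mathbb Eu\|^2/(r^2+h^2)$, $\mathbb E\varrho^2$ and $\mathbb E\alpha$ are at most $C/T$. They also show that $\max(|\varrho|,\alpha,\alpha')>1/4$ has probability at most $Ce^{-T/C}$.

Averaged over $x$, the square $g^x(y)^2$ is the expectation over $(u,u')$ of a bivariate normal density at $(y,y)$. After dividing the covariance matrix by $r^2+h^2$, the variances are $1-\alpha$ and $1-\alpha'$, and the covariance is $\varrho$. A Gaussian integral gives
$$\mathbb E\int\frac{(g^x)^2}{\bar g}=\mathbb E\big[(1-\varrho)^2-\alpha\alpha'\big]^{-1/2}.$$
We have
$$1-\varrho=\frac{\alpha+\alpha'}2+\frac{\|u-u'\|^2+2h^2}{2(r^2+h^2)},$$
so the integrand on the right is always at most $(r^2+h^2)/h^2$. If $\max(|\varrho|,\alpha,\alpha')\le1/4$, it is at most $1+\varrho+C(\varrho^2+\alpha\alpha')$. Take expectations and subtract $1$. ∎

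**Lemma 6.5 (One observation).** *Let $q,g,\bar g$ be probability densities with $\bar g>0$, and let $|f|\le q$. Put*
$$\mathcal J(g)=\int\frac{(g*f)^2}{g*q},\qquad\chi^2=\int\frac{(g-\bar g)^2}{\bar g},\qquad E^2=2\mathcal J(\bar g)+2\chi^2\|f\|_1 .$$
*Then $\mathcal J(g)\le2E^2+2\chi E$.*

*Proof.* By the Cauchy–Schwarz inequality,
$$((g-\bar g)*f)^2\le\Big(\frac{(g-\bar g)^2}{\bar g}*|f|\Big)(\bar g*q).\tag{6.5}$$
Hence $\int(g*f)^2/(\bar g*q)\le E^2$. So the set $A=\{g*q\ge(\bar g*q)/2\}$ contributes at most $2E^2$ to $\mathcal J(g)$.

Applying (6.5) with $f=q$ gives $\int_{A^c}\bar g*q\le4\chi^2$. Since $|g*f|\le g*q$, the complement contributes at most $\int_{A^c}|g*f|\le2\chi E$, again by the Cauchy–Schwarz inequality. ∎

### Proof of Theorem 3.2

*Step 1: a prior.* Choose $\eta>0$, $\delta\in(0,1/2)$ and $R>0$ such that $\limsup_n w((1+2\delta)n,\sigma+2\eta,B_n^R)<1$. Let $N=\lfloor(1+\delta)n\rfloor$. Lemma 6.3, applied to $B_n^R$ with $\tilde b=0$, yields a constant $c_1>0$ with
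$$w(N,\sigma+\eta,B_n^R)\le e^{-c_1n}\quad\text{for all large }n.$$
Take a finite $\eta$-net $B'\subset B_n^R$. By (6.1), we can make it so fine that the law of $N$ observations changes by at most $e^{-c_1n}$ in total variation when $b$ is moved to the nearest point of $B'$. Then $w(N,\sigma,B')\le2e^{-c_1n}$.

The vectors of success probabilities of randomized estimators form a convex subset of $\mathbb R^{B'}$. By the separating hyperplane theorem, there is a prior $\pi_n$ on $B'$ such that
$$\mathbb P(\|\hat b-b\|\le\sigma)\le2e^{-c_1n}\tag{6.6}$$
for every estimator based on $N$ observations with errors from $P_0$. From now on $b\sim\pi_n$ under both hypotheses.

*Step 2: the posterior remains spread out when signals are present.* Fix $\lambda\in[n^{-2},\varepsilon_n]$ and draw $N$ observations with error density
$$q=(1-\lambda)p_0+\lambda m_n .$$
All bounds below are uniform in $\lambda$. Let $\Omega_n$ be the event that at most $k_0=2N\varepsilon_n$ of the errors are signals, and that $|\langle x_i,b\rangle|\le n$ for all $i$. Chernoff's bound and the normal tail bound give $\mathbb P(\Omega_n^c)=o(n^{-3})$.

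Put $m^*(y)=\sup_{|u|\le n}m_n(y-u)$ and $M=\int m^*$. By (6.1), $1\le M\le1+2nV(m_n)$. By (3.1), $M^{k_0}=e^{o(n)}$.

Condition on the positions of the signals. On $\Omega_n$, the density $m_n(Y_i-\langle x_i,b\rangle)$ of each signal response is at most $M$ times the probability density $m^*(Y_i)/M$, which does not depend on $b$. Data in which these responses are drawn from $m^*/M$ can be simulated from observations without signals. Hence (6.6) implies that, for every estimator,
$$\mathbb P(\|\hat b-b\|\le\sigma,\ \Omega_n)\le e^{-c_1n+o(n)}.\tag{6.7}$$

Apply Lemma 6.4, with $T=c_1n/(2R^2)$, to the posterior of $b$ given $O_1,\dots,O_{N-1}$. Let $l$ be the index of the piece containing $b$. Call it *bad* if $l=0$ or $r_l<\sigma$. Consider the estimator which returns the center of a uniformly chosen piece among $A_1,\dots,A_L$. For this estimator (6.7) gives
$$\mathbb P(l\ge1,\ r_l<\sigma,\ \Omega_n)\le n^3e^{TR^2}e^{-c_1n+o(n)}=o(n^{-3}).$$
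So $l$ is bad with probability at most $2n^{-3}$.

*Step 3: the information in the last observation.* Let $f=\lambda(m_n-p_0)$ and $\zeta_i=f(Z_i)/q(Z_i)$. As $\lambda\le1/2$, we have $|f|\le q$. Proposition 3.4 applies to the pairs $(O_i,\zeta_i)$. We bound
$$D_N=\mathbb E\big(\mathbb E[\zeta_N\mid O_1,\dots,O_N]\big)^2 .$$
Conditioning additionally on $l$ can only increase this quantity. The bad indices contribute at most $2n^{-3}$.

For the others, condition on $O_1,\dots,O_{N-1}$, $l$ and $x_N=x$. Then $b$ has law $\nu(\cdot\mid A_l)$, and $Y_N-\langle x,z_l\rangle$ is the sum of $Z_N$ and the independent variable $\langle x,b-z_l\rangle$. Denote the law of the latter by $\Gamma$. The conditional contribution to our bound is
$$\int\frac{(\Gamma*f)^2}{\Gamma*q}.$$
Put $h=n^{-3}/(1+V(p_0)+V(m_n))$, so that $h=e^{-o(n)}$. On the cone $|y|\le z$, the partial derivatives of $y^2/z$ are bounded by $2$ and $1$. By (6.1), replacing $\Gamma$ by $\Gamma*g_h=g^x$ changes the integral by at most $3n^{-3}$.

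We now apply Lemma 6.5 with $g=g^x$ and with $\bar g$ from Lemma 6.4. That lemma gives $\mathbb E\chi^2\le C/n$, where the expectation is over $x$. Since $\bar g$ has variance at least $\sigma^2$, Jensen's inequality gives $\mathcal J(\bar g)\le\mathcal J(g_\sigma)$. Using $p_0\le2q$ and then the convexity of $H^2$, we get
$$\mathcal J(g_\sigma)=\int\frac{(q^{[\sigma]}-p_0^{[\sigma]})^2}{q^{[\sigma]}}\le6H^2(p_0^{[\sigma]},q^{[\sigma]})\le\frac{6\lambda}{n\varepsilon_n}\Delta_n(\sigma).$$
Put $a_n=\Delta_n(\sigma)+\varepsilon_n\to0$. As $\|f\|_1\le2\lambda$, we have $\mathbb EE^2\le C\lambda a_n/(n\varepsilon_n)$. Lemma 6.5 and the Cauchy–Schwarz inequality yield
$$nD_N\le C\sqrt{\lambda a_n/\varepsilon_n}+Cn^{-2}.\tag{6.8}$$

*Step 4: integration over $\lambda$.* Let $\varphi$ be any test based on $n$ observations, and let $\mathbb E_\lambda$ refer to the mixing weight $\lambda$. Differentiating the product density gives
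$$\frac d{d\lambda}\mathbb E_\lambda\varphi=\frac1\lambda\,\mathbb E_\lambda\Big[\varphi\;\mathbb E_\lambda\Big[\sum_{i\le n}\zeta_i\,\Big|\,O_1,\dots,O_n\Big]\Big].$$
By Proposition 3.4, the absolute value of this derivative is at most $C\lambda^{-1}\sqrt{nD_N}$. Changing $\lambda$ from $0$ to $n^{-2}$ changes $\mathbb E_\lambda\varphi$ by at most $1/n$. So (6.8) gives
$$|\mathbb E_{\varepsilon_n}\varphi-\mathbb E_0\varphi|\le\frac1n+C\int_{n^{-2}}^{\varepsilon_n}\Big(\Big(\frac{\lambda a_n}{\varepsilon_n}\Big)^{1/4}+\frac1n\Big)\frac{d\lambda}\lambda\le C\Big(a_n^{1/4}+\frac{\log n}n\Big)\to0 .$$
The Bayes risk therefore tends to $1$, and so does the minimal risk. ∎

### Proof of Theorem 3.3

Part (b) is Theorem 3.1 with $\sigma=\tau$. In part (a), Lemma 6.1(a) gives $nJ_n(\tau)\le8(n^{-\kappa}+n^{1-2\beta})$. By Lemma 6.1(b), $nJ_n(\sigma)\to0$ for some $\sigma<\tau$ close enough to $\tau$. Hence $\Delta_n(\sigma)\to0$, and Theorem 3.2 applies. ∎

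### Proof of Theorem 4.1

The function $\Psi_\gamma$ is continuous and tends to $\infty$ at $0$ and at $\infty$, because
$$\operatorname{Ent}(P_0^{[v]})\ge\max\{\log v,\ -\log\sup p_0\}.$$
So $0<\tau_1\le\tau_2<\infty$. The function $\gamma\mapsto\min\Psi_\gamma$ is concave, and $-\log v$ is a supergradient for each minimizer $v$. Thus the minimizer is unique except at countably many $\gamma$.

By de Bruijn's identity, a minimizer satisfies (4.1). Let $P_0$ be log-concave and put $U=-\log p_0^{[v]}$. Then $U''\ge0$. Also $U''<v^{-2}$, since $v^2-v^4U''$ is the conditional variance of the noise given its smoothed version. With expectations under $P_0^{[v]}$, the standard identities $I=\mathbb EU''$ and $dI/d(v^2)=-\mathbb E(U'')^2$ give
$$\frac{d(v^2I)}{d(v^2)}=\mathbb E[U''(1-v^2U'')]>0.$$
So the solution of (4.1) is unique.

*Step 1: the Bayes error.* Let $b\sim N(0,(\lambda d)^{-1}I_d)$ with $\lambda>0$. Take $N$ observations, where $d/N\to\gamma'>0$, with errors from $P_0^{[h]}$, where $h>0$. Let $i_n(\lambda)$ be the mutual information between $b$ and the data, divided by $d$.

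We use Theorem 1 and Corollary 1 of Barbier et al. [5]. Specialized to a Gaussian prior, and to additive errors with a finite third moment and a Gaussian component, they state that
$$i_n(\lambda)\to\min_{0<v\le\lambda^{-1/2}}\Big\{\frac{\operatorname{Ent}\big(P_0^{[\sqrt{v^2+h^2}]}\big)-\operatorname{Ent}(P_0^{[h]})}{\gamma'}+\frac{\lambda v^2-1-\log(\lambda v^2)}2\Big\}.$$
The expression in braces is increasing for $v\ge\lambda^{-1/2}$, so the constraint can be dropped.

Observing $\sqrt d\,b$ through an additional Gaussian channel with signal-to-noise ratio $\lambda'-\lambda$ changes the precision from $\lambda$ to $\lambda'$. The total information per coordinate is then $i_n(\lambda')+\frac12\log(\lambda'/\lambda)$. By the I-MMSE identity [15], $i_n(\lambda)+\frac12\log\lambda$ is therefore concave with derivative $\mathrm{mmse}_n/2$, where $\mathrm{mmse}_n$ is the Bayes risk for the loss $\|\hat b-b\|^2$.

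Derivatives of converging concave functions accumulate between the one-sided derivatives of the limit. So every limit point of $\sqrt{\mathrm{mmse}_n}$ lies between the smallest and the largest minimizer of
$$v\mapsto\operatorname{Ent}\big(P_0^{[\sqrt{v^2+h^2}]}\big)-\gamma'\log v+\gamma'\lambda v^2/2 .$$
As $(\gamma',h,\lambda)\to(\gamma,0,0)$, these functions converge to $\Psi_\gamma$ locally uniformly, and they tend to $\infty$ at both ends uniformly. Fix $\eta\in(0,\tau_1/3)$. For all sufficiently small $|\gamma'-\gamma|$, $h>0$ and $\lambda>0$, we thus have
$$(\tau_1-\eta)^2\le\liminf\mathrm{mmse}_n\le\limsup\mathrm{mmse}_n\le(\tau_2+\eta)^2.\tag{6.9}$$

*Step 2: $\tau^+\le\tau_2$.* Fix small $\delta,h>0$ and let $N=(1-2\delta)n$. Let $\tilde b$ be the least squares estimator. Its error does not depend on $b$. By rotation invariance,
$$\mathbb E\|\tilde b-b\|^2=\mathbb EZ_1^2\cdot\frac d{N-d-1}\le C.$$
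The smallest singular value of the design matrix is at least $c\sqrt n$ with probability tending to $1$. Hence $\mathbb P(\|\tilde b-b\|\le R)\to1$ for some $R$.

Draw $\xi\sim N(0,(\lambda d)^{-1}I_d)$. Subtract $\langle x_i,\tilde b-\xi\rangle$ from the responses and add $N(0,h^2)$ noise. The new responses follow the linear model with parameter $b'=\xi+b-\tilde b$. Apply the posterior mean of Step 1 to them and add $\tilde b-\xi$, which gives an estimator of $b$.

In the Bayes model, that is with $b'=\xi$, the error is at most $\tau_2+2\eta$ with probability at least some $c_2>0$. This follows from (6.9) and Markov's inequality, and $c_2$ does not depend on $\lambda$. Now compare the two joint laws of the design, the errors and $b'$. The Kullback–Leibler divergence of the Bayes model from the actual one is $\lambda d\,\mathbb E\|\tilde b-b\|^2/2\le C\lambda n$.

For any event $A$, the data processing inequality gives
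$$Q(A)\ge\exp\Big(-\frac{\mathrm{KL}(P\|Q)+\log2}{P(A)}\Big).\tag{6.10}$$
So the actual error is at most $\tau_2+2\eta$ with probability at least $\exp(-(C\lambda n+\log2)/c_2)$, for every $b$. For small $\lambda$, Lemma 6.3 applies and yields $\tau^+\le\tau_2+3\eta$.

*Step 3: $\tau^-\ge\tau_1$.* We first show that $\mathrm{KL}(P_0\|P_0^{[h]})\to0$ as $h\to0$. On every interval $I$ of length $h$ we have $p_0^{[h]}\ge cP_0(I)/h$. So (6.1) gives $\int p_0^2/p_0^{[h]}\le C$. Hence the positive parts of $\log(p_0/p_0^{[h]})$ are uniformly integrable under $P_0$. They tend to $0$ almost surely, which proves the claim.

Fix small $\delta,\lambda>0$ and put $R=2/\sqrt\lambda$. Suppose that $w((1+\delta)n,\tau_1-3\eta,B_n^R)\to1$ along a subsequence. Let $c$ be the constant of Lemma 6.3, which does not depend on $h$. By (6.10), for small $h$ the same estimators succeed with probability at least $e^{-cn}$ when the errors come from $P_0^{[h]}$.

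Lemma 6.3 then provides estimators, based on $(1+2\delta)n$ such observations, which are within $\tau_1-2\eta$ of $b$ with probability tending to $1$, uniformly over $\|b\|\le R$. Project them onto this ball. Under the Gaussian prior, $\mathbb P(\|b\|>R)\to0$ and $\|b\|^2$ is uniformly integrable. So their Bayes risk is at most $(\tau_1-2\eta)^2+o(1)$, contradicting (6.9). Hence $\tau^-\ge\tau_1-3\eta$. Letting $\eta\to0$ in Steps 2 and 3 completes the proof. ∎

### Proof of Corollary 4.2

In (a) and (b), condition (3.1) holds because $V(m_n)=V(p_0)$. The density $p_0^{[\tau]}$ is continuous and positive. Laplace's method gives
$$-\log p_0^{[\tau]}(x)\sim\frac{|x|^a}{a\lambda}\qquad(|x|\to\infty),$$
where $a=2$ and $\lambda=\sigma_0^2+\tau^2$ in case (a), and $\lambda=1$ in case (b).

Substitute $x=u(a\lambda\log n)^{1/a}$ and put $r'=r/\lambda$. Then $p_0^{[\tau]}(x)=n^{-|u|^a+o(1)}$, uniformly for bounded $u$. Large values of $|u|$ contribute at most $n^{-2}$ to $J_n(\tau)$. Since $j(y,z)$ is within a factor $2$ of $\min\{z^2/y,z\}$, we obtain $nJ_n(\tau)=n^{e+o(1)}+O(1/n)$, where
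$$e=1+\max_{u\in\mathbb R}\min\big\{|u|^a-2|u-r'^{1/a}|^a-2\beta,\ -|u-r'^{1/a}|^a-\beta\big\}.$$
The same exponent arises for known $b$ and the noise density proportional to $\exp(-|x|^a/a)$. It is negative below and positive above the boundary of that model [9, 12], which is $r'=\rho(\beta)$ for $a=2$. Lemma 6.1(a) and Theorem 3.3 now give (a) and (b).

In (c), let all supports lie in $[-R,R]$. Then $m_n^{[\tau]}(y)\le g_\tau((|y|-R)_+)$ and $p_0^{[\tau]}(y)\ge g_\tau(|y|+R)$. Hence $nJ_n(\tau)\le Cn^{1-2\beta}$, and Theorem 3.3(a) applies. ∎
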